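\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\V}{\mathcal V}
\newcommand{\N}{\mathcal N}
\newcommand{\D}{\mathcal D}
\newcommand{\M}{\mathsf M}
\newcommand{\sing}{\mathfrak s}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Range}{Range}

\title{Optimal Transport from Gaussian Measures on Function Spaces:\\ Trace Bounds and Displacement}
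\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Baptista, Hosseini, and Hsu showed that the optimal transport map between two Gaussian measures on a Hilbert space is the identity plus a trace class operator when their relative covariance perturbation is trace class. We extend this theorem to non-Gaussian targets, including multimodal posteriors with unbounded Hessians. The mean trace norm of the derivative of the displacement is at most a covariance term plus the log-determinant of an averaged Hessian. For log-concave targets we bound every Schatten norm, with the optimal constant. For Gaussian targets we find the exact worst case, which is logarithmic in the conditioning of the perturbation where the earlier bound is linear. We also identify the span of the displacement for finite-dimensional modifications of the reference, a question left open in the same work, under a nondegeneracy condition that cannot be dropped. The main tool is a Riccati equation with variable coefficients whose solution dominates the Hessian of the entropic potential.
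\end{abstract}

\section{Introduction}
We study how far the optimal transport (OT) map from a Gaussian measure on a function space can be from the identity. In Bayesian inversion the Gaussian is a prior and the target is a posterior. The relevant estimates are then those that survive refinement of the discretization. A trace norm bound on the derivative of the displacement is of this kind, as it limits the total deformation summed over all directions.

Let $\mu=\N(0,\Sigma)$ be a nondegenerate Gaussian measure on a Hilbert space $\V$, and let $\eta$ have covariance $\Sigma^{1/2}(I+H)\Sigma^{1/2}$ with $H$ trace class. Suppose first that $\eta$ is a centered nondegenerate Gaussian. Baptista, Hosseini, and Hsu \cite[Theorem~3.8]{BHH} proved that the OT map for the cost $\|u-v\|^2$ is a bounded operator $A$ with
\begin{equation}\label{eq:old}
\|A-I\|_1\le\frac\kappa2\|H\|_1,\qquad \kappa:=\max\big(1,\|(I+H)^{-1}\|\big).
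\end{equation}
Their proof starts from the closed form of $A$, which has no counterpart for other targets.

We remove the Gaussian assumption on the target. For $\mathrm d\eta=e^{-\Phi}\mathrm d\mu$, let $K=\Sigma^{1/2}\nabla^2\Phi\,\Sigma^{1/2}$ be the Hessian of $\Phi$ in the Cameron--Martin geometry, and let $K_+$ be its positive part. Our main result is that the OT map $T$ satisfies
\begin{equation}\label{eq:intro}
\int\|DT-I\|_1\dd\mu\le\frac12\tr H+\log\det\Big(I+\int K_+\dd\eta\Big).
\end{equation}
No convexity, smallness, or uniform bound on $K$ is assumed. For Gaussian targets, \eqref{eq:intro} implies \eqref{eq:old}.

\begin{example}\label{ex:quartic}
Let $\psi:\V\to\R^d$ be bounded, linear, and onto, and let $\Phi=\phi\circ\psi$ up to a constant, where
\[
\phi(w)=\frac1{2\sigma^2}\sum_{i=1}^d(w_i^2-y_i)^2 .
\]
This is the posterior for squared observations in \cite[Example~1.1]{BHH}. For positive data and small $\sigma$ it is multimodal, and its Hessian is unbounded. We show that $DT-I$ is nevertheless trace class, with mean trace norm at most $2d\log(1/\sigma)+O(1)$ as $\sigma\to0$. We also show that the displacement $T(u)-u$ spans the whole Krylov space generated by $\Sigma$ and $\Range(\psi^*)$.
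\end{example}

\paragraph{Summary of contributions}
\begin{enumerate}
\item We prove \eqref{eq:intro} (Theorem~\ref{thm:main}). It covers every $C^2$ potential that is bounded below and has derivatives of polynomial growth (Corollary~\ref{cor:smooth}).
\item For log-concave targets, we bound all Schatten norms of $DT-I$ with the optimal constant $1/2$ (Theorem~\ref{thm:lc}).
\item For Gaussian targets and $H$ of finite rank, we compute the supremum of $\|A-I\|_1$ over $\Sigma$. The best constant in \eqref{eq:old} is $\kappa\log\kappa/(2\kappa-2)$ (Theorem~\ref{thm:gauss}).
\item We extend the rank theorem \cite[Theorem~3.9]{BHH} to non-Gaussian targets (Theorem~\ref{thm:span}), which addresses the question raised in \cite[Remark~3.11]{BHH}.
\end{enumerate}

\paragraph{Outline}
Section~\ref{sec:background} discusses earlier work and recalls entropic regularization. Section~\ref{sec:structure} states the results and their consequences. Section~\ref{sec:analysis} proves the spectral estimates on which they rest, and Appendix~\ref{app:proofs} deduces the theorems.

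\paragraph{Notation}
The space $\V$ is real, separable, and infinite dimensional. We fix an orthonormal basis with $\Sigma e_i=\lambda_ie_i$, $\lambda_i>0$, and write $u_i=\langle u,e_i\rangle$ and $\xi_i=u_i/\sqrt{\lambda_i}$. The projection onto $\V_n=\operatorname{span}(e_1,\dots,e_n)\cong\R^n$ is $\Pi_n$, and $\mu_n=\Pi_n\sharp\mu$. The Loewner order is $\preceq$, the Schatten norms are $\|\cdot\|_p$, and a scalar added to an operator stands for a multiple of $I$. For an infinite symmetric matrix $B$, let $B_{[n]}$ be its leading $n\times n$ block, and set $\tr B_+:=\sup_n\tr(B_{[n]})_+\in[0,\infty]$. This is the usual trace of the positive part when $B$ is bounded.

Targets have finite second moment, and OT always refers to the cost $\|u-v\|^2$ of $\V$. A plan is optimal if and only if it is concentrated on a cyclically monotone set. From a nondegenerate Gaussian, the optimal plan is unique and is induced by a map \cite[Theorems~6.1.4 and~6.2.10]{AGS}. We denote the OT map from $\mu$ to $\eta$ by $T$, with coordinates $T_i$.

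\section{Background and related work}\label{sec:background}
Two lines of work meet here: the operator theory of Gaussian OT maps, and dimension-free derivative bounds for nonlinear OT maps. We review each, and then record the facts about entropic transport that we use.

\subsection{Optimal transport between Gaussian measures}
On a Hilbert space the OT map between Gaussians is linear but may be unbounded \cite{CMT,MPZ,YZ}. The closest result to ours is \eqref{eq:old}, which is proved in \cite{BHH} through a resolvent integral. In finite dimensions $A$ is the geometric mean of $\Sigma^{-1}$ and the target covariance. Its eigenvalues are therefore log-majorized by those of $(I+H)^{1/2}$ \cite{AH,BG}, and the matrix case of the upper bound in Theorem~\ref{thm:gauss} can also be derived from this fact. Our extremal examples use the convergence of OT maps to triangular maps under strong anisotropy \cite{CGS}.

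\subsection{Derivative bounds for optimal transport maps}
Caffarelli's contraction theorem \cite{Caf} bounds $DT$ under uniform bounds on the Hessians of the two potentials. Chewi and Pooladian \cite{CP} allowed these bounds to be commuting matrices, and Gozlan and Sylvestre \cite{GS} removed the commutativity. Combined with \eqref{eq:old}, the latter result controls $\|DT-I\|_1$ on $\R^n$ when $K(u)$ lies between two fixed matrices and the target is strongly log-concave. Gw\'o\'zd\'z \cite{Gw} obtains Lipschitz bounds that persist under Lipschitz perturbations of the potentials. De Philippis and Shenfeld \cite{DS} and Bidoia \cite{Bid} bound the trace and other homogeneous functionals of $DT$ uniformly in space. These are bounds on $DT$ itself, so their trace versions grow with the dimension.

Integrated estimates are known for the Cameron--Martin cost on Wiener space \cite{FU}. Kolesnikov \cite{Kol} and Bogachev and Kolesnikov \cite{BK} control the Hilbert--Schmidt norm of the derivative of the displacement by the Fisher information. They also prove $L^p$ forms of Caffarelli's theorem for the operator norm; see \cite{FN} for related estimates. Our setting differs in two ways. The cost is the ambient norm, for which the reference is arbitrarily anisotropic, and the norm on the derivative is the trace norm. We know of no earlier estimate of the form \eqref{eq:intro}, even on $\R^n$.

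\subsection{Entropic regularization}\label{subsec:entropic}
Let $\alpha,\beta$ be probability measures on $\R^n$ with positive densities and finite second moments. For $\eps>0$, the coupling that minimizes $\int\frac12|x-y|^2\dd\pi+\eps\,\mathrm{KL}(\pi\,|\,\alpha\otimes\beta)$ is unique and has the form
\[
\pi_\eps(\mathrm dx,\mathrm dy)=\exp\Big(\frac{\langle x,y\rangle-\varphi(x)-\chi(y)}\eps\Big)\alpha(\mathrm dx)\beta(\mathrm dy).
\]
Moreover $\int|x-y|^2\dd\pi_\eps\to W_2^2(\alpha,\beta)$ as $\eps\to0$ \cite{CDPS,NW}. The marginal constraints identify $\varphi$ and $\chi$ with log-Laplace transforms that are finite almost everywhere. By convexity they are finite everywhere, and hence smooth. For $(X,Y)\sim\pi_\eps$, differentiation gives $\nabla\varphi(x)=\EE[Y\mid X=x]$ and
\begin{equation}\label{eq:hess}
M:=\nabla^2\varphi=\eps^{-1}\Cov(Y\mid X=\cdot),\qquad M':=\nabla^2\chi=\eps^{-1}\Cov(X\mid Y=\cdot).
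\end{equation}
Both fields are positive definite and integrable.

The entropic approach to Caffarelli's theorem is due to Fathi, Gozlan, and Prod'homme \cite{FGP}. We borrow from \cite{CP} the idea of applying the Brascamp--Lieb and Cram\'er--Rao inequalities to \eqref{eq:hess}. With constant Hessian bounds this leads to matrix Riccati recursions, as in \cite{DM}. The new step is to keep the coefficients variable, solve the resulting equation for a matrix field, and average only afterwards.

\section{Structure of optimal transport maps}\label{sec:structure}
We treat general targets first, then log-concave and Gaussian ones, and finally the span of the displacement. The four theorems of this section are proved in Appendix~\ref{app:proofs}.

\subsection{Trace class derivatives}
\begin{definition}\label{def:adm}
A probability measure $\mathrm d\eta=e^{-\Phi}\mathrm d\mu$ with finite second moment is \emph{admissible} if the following hold.
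\begin{enumerate}
\item For each $n$, $\Phi$ has a real-valued Borel version that is $C^2$ in $(u_1,\dots,u_n)$ when the other coordinates are fixed.
\item For almost every $u$, the numbers $K_{ij}(u)=\sqrt{\lambda_i\lambda_j}\,\partial_i\partial_j\Phi(u)$ form the matrix of a compact operator $K(u)$.
\end{enumerate}
\end{definition}

Any $\Phi\in C^2(\V)$ has these two properties. The definition also includes every centered Gaussian equivalent to $\mu$. By the Feldman--H\'ajek theorem \cite[Chapter~6]{Bog}, these are the Gaussians with $H$ Hilbert--Schmidt and $I+H$ injective. For them $K=(I+H)^{-1}-I$ and $\Phi=\frac12\sum K_{ij}(\xi_i\xi_j-\delta_{ij})$ up to a constant, which is a quadratic polynomial in any finite set of coordinates.

We differentiate $T$ weakly. Let $\mathcal F$ be the set of $C^1_b$ functions of finitely many coordinates, and put $\partial_i^*f=\lambda_i^{-1}u_if-\partial_if$. For admissible $\eta$, Lemma~\ref{lem:limit} provides unique finite signed measures $\M_{ij}$ on $\V$ such that
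\begin{equation}\label{eq:weak}
\int f\dd\M_{ij}=\int T_j\,\partial_i^*f\dd\mu,\qquad f\in\mathcal F .
\end{equation}
They form a symmetric positive semidefinite matrix of measures. We use the Lebesgue decomposition to define
\[
\M_{ij}=(DT)_{ij}\,\mu+\M^s_{ij},\qquad \sing(T):=\sum_i\M^s_{ii}(\V).
\]
Thus $\sing(T)$ is the total mass of the singular part. If $T=A$ is bounded and linear, then $DT=A$ and $\sing(T)=0$.

\begin{theorem}[Trace class derivative]\label{thm:main}
Let $\eta$ be admissible, with covariance $\Sigma^{1/2}(I+H)\Sigma^{1/2}$. Suppose that $H$ is trace class and that $\int\tr K_+\dd\eta<\infty$. Then $DT(u)-I$ is trace class for $\mu$-almost every $u$, and
\begin{equation}\label{eq:main}
\int\|DT-I\|_1\dd\mu+\sing(T)\le\frac12\tr H+\log\det\Big(I+\int K_+\dd\eta\Big).
\end{equation}
\end{theorem}

To recover \eqref{eq:old}, let $\eta$ be Gaussian. An eigenvalue $h\ge0$ of $H$ contributes $h/2$ to the right side of \eqref{eq:main}. An eigenvalue $-h<0$ contributes
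\[
-\frac h2-\log(1-h)=\frac h2+\frac{h^2}2+\frac{h^3}3+\cdots<\frac h{2(1-h)}\le\frac\kappa2h .
\]

\begin{corollary}[Smooth posteriors]\label{cor:smooth}
Let $\Phi\in C^2(\V)$ be bounded below, with $\|\nabla\Phi\|$ and $\|\nabla^2\Phi\|$ of polynomial growth. Then
\[
\int\|DT-I\|_1\dd\mu+\sing(T)\le\frac12\int\Big(\|K\|_1+\|\Sigma^{1/2}\nabla\Phi\|^2\Big)\dd\eta<\infty .
\]
\end{corollary}
\begin{proof}
All moments of $\eta$ are finite, and $\|K\|_1\le\|\nabla^2\Phi\|\tr\Sigma$. Gaussian integration by parts gives $\EE_\eta\xi_i=-\sqrt{\lambda_i}\,\EE_\eta\partial_i\Phi$ and
\[
\EE_\eta[\xi_i\xi_j-\delta_{ij}]=\EE_\eta\big[\sqrt{\lambda_i\lambda_j}\,\partial_i\Phi\,\partial_j\Phi-K_{ij}\big].
\]
Hence $H=\Cov_\eta(\Sigma^{1/2}\nabla\Phi)-\EE_\eta K$ is trace class. Now use $\log\det(I+B)\le\tr B$ and $\tr K_+-\frac12\tr K=\frac12\|K\|_1$ in \eqref{eq:main}.
\end{proof}

Next let $\psi:\V\to\R^d$ be bounded, linear, and onto, and write $\eta_\psi=\psi\sharp\eta$ and $\Sigma_\psi=\psi\Sigma\psi^*$. The class $\mathcal P_\psi(\mu)$ of \cite{BHH} consists of the measures that have the same conditionals as $\mu$ given $\psi(u)$. Equivalently, $\eta$ is the law of
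\begin{equation}\label{eq:class}
LW+\zeta,\qquad L:=\Sigma\psi^*\Sigma_\psi^{-1},\quad W\sim\eta_\psi,\quad\zeta\sim\N(0,\Sigma-L\psi\Sigma),
\end{equation}
with $W$ and $\zeta$ independent. It contains all probability measures $\eta\propto e^{-\phi\circ\psi}\mu$. For these the bound depends only on the $d$-dimensional marginals.

\begin{corollary}[Finite-dimensional modifications]\label{cor:psi}
Let $\eta\propto e^{-\phi\circ\psi}\mu$ with $\phi\in C^2(\R^d)$, and set $k=\Sigma_\psi^{1/2}\nabla^2\phi\,\Sigma_\psi^{1/2}$. If $|w|^2$ and $k_+(w)$ are $\eta_\psi$-integrable, then
\[
\int\|DT-I\|_1\dd\mu+\sing(T)\le\frac12\Big(\tr\big(\Sigma_\psi^{-1}\Cov\eta_\psi\big)-d\Big)+\log\det\Big(I_d+\int k_+\dd\eta_\psi\Big).
\]
\end{corollary}
\begin{proof}
The map $J=\Sigma^{1/2}\psi^*\Sigma_\psi^{-1/2}$ is an isometry from $\R^d$ into $\V$. We have $K=J(k\circ\psi)J^*$, and \eqref{eq:class} gives $H=J\big(\Sigma_\psi^{-1/2}(\Cov\eta_\psi)\Sigma_\psi^{-1/2}-I_d\big)J^*$.
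\end{proof}

In Example~\ref{ex:quartic}, the mean of $\sum_i(w_i^2-y_i)^2$ under $\eta_\psi$ is at most its mean under $\mu_\psi$, because the density is a decreasing function of this sum. The second moments of $\eta_\psi$ are therefore bounded in $\sigma$, and $\int k_+\dd\eta_\psi=O(\sigma^{-2})$. This gives the bound stated there.

\begin{remark}[The covariance alone does not suffice]
Let $T$ act on each coordinate by $\xi_i\mapsto a_i(\xi_i+\delta_i\sin\xi_i)$, where $\delta_i=1/(2i)$ and $a_i>0$ restores unit variance. Each factor is increasing, so $T$ is optimal. Its target has $H=0$ and is equivalent to $\mu$ by Kakutani's theorem, as $\sum\delta_i^2<\infty$. The diagonal entries of $DT-I$ are independent and uniformly bounded, with mean absolute value of order $\delta_i$. Thus $\|DT-I\|_1=\infty$ almost surely.
\end{remark}

\subsection{Log-concave and Gaussian targets}
When $I+K$ is positive and injective, define
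\[
\Lambda(u):=K(u)_++\big((I+K(u))^{-1}-I\big)_+ .
\]
Each eigenvalue $s$ of $I+K(u)$ gives the eigenvalue $\max(s,1/s)-1$ of $\Lambda(u)$. For a Gaussian target, $\Lambda\preceq\kappa|H|$.

\begin{theorem}[Log-concave targets]\label{thm:lc}
Let $\eta$ be admissible, with $I+K$ positive and injective almost everywhere. Suppose that $\int\tr(\Lambda-t_0)_+\dd\eta<\infty$ for some $t_0\ge0$. Then $\sing(T)=0$, the operator $DT(u)$ is bounded for almost every $u$, and
\begin{equation}\label{eq:lc}
\int\tr\big(|DT-I|-t\big)_+\dd\mu\le\int\tr\big(\tfrac12\Lambda-t\big)_+\dd\eta\qquad\text{for all }t\ge0 .
\end{equation}
In particular, for $1\le p\le\infty$,
\begin{equation}\label{eq:schatten}
\big\|\,\|DT-I\|_p\big\|_{L^p(\mu)}\le\tfrac12\big\|\,\|\Lambda\|_p\big\|_{L^p(\eta)} .
\end{equation}
\end{theorem}

The constant $1/2$ is optimal for every $p$, as one sees from the Gaussian target with $H=he_1e_1^*$ and $h\downarrow0$. For Gaussian targets we can also find the exact dependence on large perturbations. Set
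\[
g(h):=\begin{cases}\sqrt{1+h}-1,&h\ge0,\\ -\tfrac12\log(1+h),&-1<h<0.\end{cases}
\]

\begin{theorem}[Sharp Gaussian bound]\label{thm:gauss}
Let $\eta=\N(0,\Sigma^{1/2}(I+H)\Sigma^{1/2})$, where $H$ is Hilbert--Schmidt and $I+H$ is positive and injective. Then the OT map is a bounded operator $A$, the correction $A-I$ is compact, and its singular values satisfy
\begin{equation}\label{eq:kyfan}
\sum_{j\le k}s_j(A-I)\le\sum_{j\le k}s_j\big(g(H)\big)\qquad\text{for all }k .
\end{equation}
In particular $\|A-I\|_p\le\|g(H)\|_p$ for $1\le p\le\infty$. For each such $H$ of finite rank,
\begin{equation}\label{eq:sup}
\sup_\Sigma\|A-I\|_1=\tr g(H),
\end{equation}
where the supremum is over all injective covariance operators on $\V$.
\end{theorem}

\begin{remark}[The best constant in \eqref{eq:old}]
The function $g$ is convex on $(-1,0]$, and $g(h)\le h/2$ for $h\ge0$. Hence
\[
\|A-I\|_1\le\frac{\kappa\log\kappa}{2(\kappa-1)}\,\|H\|_1\le\frac{1+\log\kappa}2\,\|H\|_1 ,
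\]
where the first constant is read as $1/2$ at $\kappa=1$. That constant is optimal, by \eqref{eq:sup} with $H$ of rank one. In \cite[Example~3.10]{BHH} the true norm is about $1.35$. There \eqref{eq:old} gives $49.5$, while $\tr g(H)=\log10\approx2.30$.
\end{remark}

\subsection{The span of the displacement}
We return to $\eta\in\mathcal P_\psi(\mu)$, now with no regularity assumption. Let $\mathcal K$ be the smallest closed $\Sigma$-invariant subspace containing $\Range(\psi^*)$. Let $\D$ be the closed span of the centered displacement, so that
\[
\D^\perp=\{e\in\V:\ \langle T(u)-u,e\rangle\text{ is }\mu\text{-almost surely constant}\}.
\]
The displacement always lies in $\mathcal K$ \cite[Remark~3.11]{BHH}, so $\D\subset\mathcal K$. That remark leaves open what the span is for non-Gaussian targets. We show that it is governed by the one-dimensional marginals of $\eta_\psi$. Define
\[
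\mathcal Z:=\{a\in\R^d:\ \langle a,\cdot\rangle\sharp\eta_\psi\text{ is a translate of }\langle a,\cdot\rangle\sharp\mu_\psi\},
\]
and let $r$ be the largest dimension of a linear subspace contained in $\mathcal Z$.

\begin{theorem}[Span of the displacement]\label{thm:span}
Let $\eta\in\mathcal P_\psi(\mu)$ have finite second moment. Then:
\begin{enumerate}
\item $\dim\big(\D\cap\Range(\Sigma\psi^*)\big)\ge d-r$;
\item $\D$ has codimension at most $r$ in $\D+\Sigma\D$;
\item if $r=0$, then $\D=\mathcal K$.
\end{enumerate}
\end{theorem}

For $d=1$ this is a complete dichotomy: either $\eta$ is a translate of $\mu$, or $\D=\mathcal K$. In any dimension, $r=0$ whenever $e^{s|w|^2}$ is $\eta_\psi$-integrable for all $s$, as in Example~\ref{ex:quartic}.

For a Gaussian target with covariance $\Sigma+\Sigma\psi^*C\psi\Sigma$, the set $\mathcal Z$ is the null cone of the quadratic form $\Sigma_\psi C\Sigma_\psi$. So $r=d-\max(n_+,n_-)$, where $(n_+,n_-)$ is the signature of $C$. Claim~3 then gives the rank equality of \cite[Theorem~3.9]{BHH} for definite $C$. Claim~1 gives $\operatorname{rank}(A-I)\ge\max(n_+,n_-)$, which implies the bound $\frac12\operatorname{rank}C$ proved there.

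\begin{example}[The condition $r=0$ cannot be dropped]
Let $z$ be a cyclic vector for $\Sigma$, put $v=\Sigma z$, and take $\psi=(\langle z,\cdot\rangle,\langle v,\cdot\rangle)$. For $A=I+vv^*$ we have
\[
A\Sigma A=\Sigma+\Sigma\psi^*\begin{pmatrix}\langle\Sigma v,v\rangle&1\\1&0\end{pmatrix}\psi\Sigma .
\]
Thus $A\sharp\mu\in\mathcal P_\psi(\mu)$ and $r=1$. Here $\mathcal K=\V$ but $\D=\R v$, and claims~1 and~2 hold with equality.
\end{example}

\section{Spectral analysis}\label{sec:analysis}
The derivative bounds of Section~\ref{sec:structure} all follow from one pair of estimates for the eigenvalues of $DT$ beyond a threshold.

\begin{proposition}[Threshold estimates]\label{prop:threshold}
Let $\eta$ be admissible and let $c\ge1$.
\begin{enumerate}
\item If $B:=(I+K-c^2)_+$ has $\eta$-integrable trace and $\bar B:=\int B\dd\eta$, then
\[
\int\tr(c^{-1}-DT)_+\dd\mu\le\frac1{2c}\log\det\big(I+c^{-2}\bar B\big).
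\]
\item Suppose that $I+K$ is positive and injective almost everywhere. If $B:=((I+K)^{-1}-c^2)_+$ has $\eta$-integrable trace and $\bar B:=\int B\dd\eta$, then
\[
\int\tr(DT-c)_+\dd\mu+\sing(T)\le\tr\big((c^2+\bar B)^{1/2}-c\big).
\]
\end{enumerate}
\end{proposition}

We first prove the corresponding bounds for entropic maps on $\R^n$, and then pass to $\V$.

\subsection{A Riccati envelope}
We need two classical covariance inequalities. The proof of the second is included because we assume only a one-sided bound on the Hessian.

\begin{lemma}\label{lem:cov}
Let $e^{-U}$ be a probability density on $\R^n$ with $U\in C^2$ and finite covariance $C$.
\begin{enumerate}
\item (Brascamp--Lieb) If $\nabla^2U\succ0$ everywhere, then $C\preceq\EE(\nabla^2U)^{-1}$.
\item (Cram\'er--Rao) If $\nabla^2U\preceq P$ almost everywhere, with $P\succeq0$ integrable, then $C^{-1}\preceq\EE P$.
\end{enumerate}
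\end{lemma}
\begin{proof}
The first claim is \cite[Theorem~4.1]{BL} for linear functions. For the second, fix $h\in\R^n$ and take compactly supported smooth cutoffs $0\le\theta_\rho\le1$ with $\theta_\rho\to1$ and $|\nabla\theta_\rho|=O(1/\rho)$. Integration by parts gives
\[
j_\rho:=\EE\big[\theta_\rho^2(\partial_hU)^2\big]=\EE\big[\theta_\rho^2\,\partial_h^2U+2\theta_\rho\,\partial_h\theta_\rho\,\partial_hU\big]\le\langle(\EE P)h,h\rangle+O(1/\rho)\,j_\rho^{1/2}.
\]
By Fatou's lemma, $\EE(\partial_hU)^2\le\langle(\EE P)h,h\rangle$. A second integration by parts gives
\[
\langle C^{-1}h,h\rangle=\EE\big[\partial_hU(X)\,\langle C^{-1}h,X-\EE X\rangle\big],
\]
and Cauchy--Schwarz concludes the proof.
\end{proof}

A bound on the mean of $M$ does not control the mean of $(M-c)_+$, since large and small eigenvalues can cancel. We avoid this by constructing a field that dominates both $M$ and, up to $O(\eps)$, the constant $c$. Its mean can still be estimated.

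\begin{lemma}[Riccati envelope]\label{lem:envelope}
Let $\alpha=e^{-V_\alpha}$ and $\beta=e^{-V_\beta}$ be probability densities on $\R^n$ with finite second moments and $V_\alpha,V_\beta\in C^2$. Let $P\in L^1(\alpha)$ and $Q\in L^1(\beta)$ be fields of positive definite matrices with means $p$ and $q$. Suppose that, for a fixed matrix $S\succ0$ and some $c>0$, almost everywhere
\[
\nabla^2V_\alpha\preceq P,\qquad S^{-1}\preceq P,\qquad Q^{-1}\preceq\nabla^2V_\beta,\qquad c^2S\preceq Q .
\]
With $R:=p^{1/2}qp^{1/2}$, the Hessians in \eqref{eq:hess} satisfy
\begin{align}
\limsup_{\eps\to0}\int\tr(M-c)_+\dd\alpha&\le\tr\big(R^{1/2}-c\big),\label{eq:up}\\
\limsup_{\eps\to0}\int\tr(c^{-1}-M')_+\dd\beta&\le\frac1{2c}\log\det\big(c^{-2}R\big).\label{eq:low}
\end{align}
\end{lemma}
\begin{proof}
For positive definite matrices, let $E:F=(E^{-1}+F^{-1})^{-1}$ be the parallel sum. Since
\[
\langle(E:F)h,h\rangle=\min_{h_1+h_2=h}\big(\langle Eh_1,h_1\rangle+\langle Fh_2,h_2\rangle\big),
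\]
it is monotone and jointly concave, and $E:F\preceq E$. For positive definite $m_0,p_0,q_0$, the inverse of $m_0^{-1}-(m_0+\eps p_0)^{-1}$ is $m_0+\eps^{-1}m_0p_0^{-1}m_0$. Therefore
\begin{equation}\label{eq:equiv}
m_0\preceq(q_0/\eps):(m_0+\eps p_0)\quad\Longleftrightarrow\quad m_0p_0^{-1}m_0+\eps m_0\preceq q_0 .
\end{equation}
Let $(X,Y)\sim\pi_\eps$. On fields $F\succeq0$ in $L^1(\alpha)$, define the monotone map
\[
\mathcal RF:=\EE\big[(Q(Y)/\eps):U_F(Y)\,\big|\,X\big],\qquad U_F:=\EE\big[\eps P(X)+F(X)\,\big|\,Y\big].
\]
We call $F$ a subsolution if $F\preceq\mathcal RF$ almost everywhere.

\emph{Step 1: two subsolutions.} The law of $X$ given $Y$ has a potential with Hessian $\nabla^2V_\alpha+M/\eps$, and its covariance is $\eps M'$. The Cram\'er--Rao inequality gives
\begin{equation}\label{eq:cr}
(M')^{-1}\preceq U_M .
\end{equation}
The law of $Y$ given $X$ has a potential with Hessian $\nabla^2V_\beta+M'/\eps$, which is positive definite everywhere since $\nabla^2V_\beta\succeq0$ by continuity. Its covariance is $\eps M$. The Brascamp--Lieb inequality and \eqref{eq:cr} give
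\[
M\preceq\EE\big[(\eps Q^{-1}+M')^{-1}\,\big|\,X\big]\preceq\mathcal RM .
\]
Next let $a:=c-\eps/\lambda_{\min}(S)$, which is positive for small $\eps$. Then $(c^2-a^2)S\succeq\eps(c+a)$, so $a^2S+\eps a\preceq c^2S$. By \eqref{eq:equiv} and monotonicity,
\[
aI\preceq(c^2S/\eps):(aI+\eps S^{-1})\preceq\mathcal R(aI).
\]

\emph{Step 2: the envelope.} Let $F_0:=\EE[Q(Y)\mid X]/\eps$. It is integrable, and $\mathcal RF\preceq F_0$ for every $F$. The iterates $F_{k+1}=\mathcal RF_k$ therefore decrease to a limit $\bar M$, and $\bar M=\mathcal R\bar M$ by dominated convergence. By induction, every subsolution lies below every $F_k$. With $\bar U:=U_{\bar M}$, Step~1 yields
\begin{equation}\label{eq:dom}
M\preceq\bar M,\qquad a\preceq\bar M,\qquad (M')^{-1}\preceq\bar U,\qquad a\preceq\bar U .
\end{equation}

\emph{Step 3: averaging.} Let $m:=\EE\bar M(X)$, so that $\EE\bar U(Y)=m+\eps p$. Take expectations in $\bar M=\mathcal R\bar M$ and use joint concavity to get $m\preceq(q/\eps):(m+\eps p)$. By \eqref{eq:equiv}, $mp^{-1}m\preceq q$. Thus $G:=p^{1/2}mp^{-1/2}$ satisfies $GG^*\preceq R$. Since $G$ is similar to $m$,
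\begin{equation}\label{eq:trdet}
\tr m\le\|G\|_1\le\tr R^{1/2},\qquad\det m\le\det R^{1/2}.
\end{equation}

\emph{Step 4: conclusion.} We use that $\tr E_+\le\tr F$ whenever $E\preceq F$ and $F\succeq0$. By \eqref{eq:dom}, $\tr(M-c)_+\le\tr(\bar M-a)$. Integrating, applying \eqref{eq:trdet}, and letting $\eps\to0$ gives \eqref{eq:up}. In the same way, using $1-1/x\le\log x$,
\[
\tr(c^{-1}-M')_+\le\tr(a^{-1}-\bar U^{-1})\le a^{-1}\log\det(\bar U/a).
\]
By Jensen's inequality, the mean of the right side is at most $a^{-1}\log\det((m+\eps p)/a)$. Since $m\succeq a$, we have $m+\eps p\preceq(1+\eps\|p\|/a)m$. Now \eqref{eq:trdet} gives \eqref{eq:low} as $\eps\to0$.
\end{proof}

\subsection{Passage to function space}
We approximate $\eta$ by conditioning on the high coordinates, because this restricts the Hessian exactly. Let $\mathcal T_n=\sigma(u_l:l>n)$. For $\eta$-almost every $u$, the conditional law of the first $n$ coordinates given $\mathcal T_n$ is
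\[
\eta_n^u(\mathrm dz)\propto\exp\big(-\Phi(z+u-\Pi_nu)\big)\mu_n(\mathrm dz).
\]
Its Lebesgue density has a $C^2$ potential, whose Hessian is
\begin{equation}\label{eq:slice}
\Sigma_{[n]}^{-1/2}\big(I+K_{[n]}(z+u-\Pi_nu)\big)\Sigma_{[n]}^{-1/2}.
\end{equation}

\begin{lemma}\label{lem:slice}
If $\eta$ is admissible, then $W_2(\eta_n^u,\eta)\to0$ for $\eta$-almost every $u$.
\end{lemma}
\begin{proof}
The tail field $\bigcap_n\mathcal T_n$ is trivial under $\mu$, and hence under $\eta$. By reverse martingale convergence, $\EE_\eta[f\mid\mathcal T_n]\to\EE_\eta f$ almost surely for each $f\in L^1(\eta)$. Apply this to $\|\cdot\|^2$ and to a countable convergence-determining family of bounded continuous functions. It follows that $\eta(\cdot\mid\mathcal T_n)\to\eta$ in $W_2$ almost surely. This conditional law is the translate of $\eta^u_n$ by $u-\Pi_nu$, which tends to zero.
\end{proof}

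\begin{lemma}[Convergence of derivatives]\label{lem:limit}
Let $\eta_n$ have a positive density on $\V_n$, with $W_2(\eta_n,\eta)\to0$ along a sequence of integers $n$. Choose $\eps_n$ so small that the entropic plan $\pi_n$ between $\mu_n$ and $\eta_n$ has quadratic cost at most $W_2^2(\mu_n,\eta_n)+1/n$. Let $M_n$ be the Hessian of its potential on the side of $\mu_n$. Then \eqref{eq:weak} defines a unique symmetric positive semidefinite matrix of finite measures, and for every $c>0$,
\begin{align*}
\int\tr(DT-c)_+\dd\mu+\sing(T)&\le\liminf_n\int\tr(M_n-c)_+\dd\mu_n,\\
\int\tr(c-DT)_+\dd\mu&\le\liminf_n\int\tr(c-M_n)_+\dd\mu_n .
\end{align*}
\end{lemma}
\begin{proof}
The plans $\pi_n$ are tight, and their costs tend to $W_2^2(\mu,\eta)$. Every weak limit point is therefore optimal, so $\pi_n\to(I,T)\sharp\mu$ by uniqueness. Let $T^n$ be the gradient of the entropic potential. We regard $T^n$ and $M_n$ as functions on $\V$ through $\Pi_n$. The maps $T^n$ are bounded in $L^2(\mu)$. For $f\in\mathcal F$ and large $n$, integration by parts gives
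\begin{equation}\label{eq:conv}
\int f\,(M_n)_{ij}\dd\mu=\int T^n_j\,\partial_i^*f\dd\mu=\int y_j\,\partial_i^*f(x)\dd\pi_n\longrightarrow\int T_j\,\partial_i^*f\dd\mu .
\end{equation}
The limit holds because the integrand is continuous and bounded in $L^{3/2}(\pi_n)$, uniformly in $n$.

To prove tightness, choose positive $b_l\to\infty$ with $\sum b_l\lambda_l<\infty$, and set $\omega(u)=(1+\sum b_lu_l^2)^{1/2}$. This function has compact sublevel sets, and $\partial_i^*\omega\in L^2(\mu)$. Since $(M_n)_{ii}\ge0$, we may integrate by parts along almost every line in the direction $e_i$ to obtain
\[
\int\omega\,(M_n)_{ii}\dd\mu\le\|T^n\|_{L^2(\mu)}\,\|\partial_i^*\omega\|_{L^2(\mu)} .
\]
Also $2|(M_n)_{ij}|\le(M_n)_{ii}+(M_n)_{jj}$. So for fixed $i,j$, the measures $(M_n)_{ij}\mu$ are bounded and tight. The class $\mathcal F$ separates finite measures. By Prokhorov's theorem and \eqref{eq:conv}, these measures converge weakly to the unique $\M_{ij}$ satisfying \eqref{eq:weak}. Symmetry and positivity pass to the limit.

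Fix $k$, and let $F$ be a continuous field of $k\times k$ matrices with $0\preceq F\preceq I$. Then
\[
\int\tr\big(F\,(\mathrm d\M_{[k]}-c\dd\mu)\big)=\lim_n\int\tr\big(F\,((M_n)_{[k]}-c)\big)\dd\mu\le\liminf_n\int\tr(M_n-c)_+\dd\mu_n .
\]
The inequality between the outer terms extends to Borel fields $F$. Indeed, one approximates in $L^1(\mu+\tr\M_{[k]})$ by continuous fields and projects onto the convex set $\{0\preceq F\preceq I\}$. Take $F=I$ on a $\mu$-null set carrying $\M^s$, and elsewhere take the spectral projection of $(DT)_{[k]}$ onto $(c,\infty)$. Letting $k\to\infty$ gives the first inequality by monotone convergence. For the second, reverse the sign, take $F=0$ on the null set, and use the spectral projection onto $[0,c)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:threshold}]
The two bounds have the form $\tr\Theta(\bar B)$, with
\[
\Theta(x)=\frac1{2c}\log(1+c^{-2}x)\qquad\text{or}\qquad\Theta(x)=\sqrt{c^2+x}-c .
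\]
In both cases $\Theta$ is concave and increasing, with $\Theta(0)=0$. Let $\bar B_n:=\EE_\eta[B_{[n]}\mid\mathcal T_n]$. By concavity of $\tr\Theta$ and eigenvalue interlacing,
\[
\EE_\eta\tr\Theta(\bar B_n)\le\tr\Theta(\bar B_{[n]})\le\tr\Theta(\bar B).
\]
By Fatou's lemma, $\liminf_n\tr\Theta(\bar B_n(u))\le\tr\Theta(\bar B)$ on a set of positive measure. Fix $u$ in this set such that Lemma~\ref{lem:slice} holds at $u$ and the almost sure hypotheses hold on each of its slices. Pass to a subsequence along which the lower limit is a limit. Below, $K$ and $B$ are evaluated on the slice through $u$, as in \eqref{eq:slice}.

For claim~1, we have $I+K_{[n]}\preceq c^2+B_{[n]}$. Apply \eqref{eq:low} with $\alpha=\eta_n^u$, $\beta=\mu_n$, and
\[
P=\Sigma_{[n]}^{-1/2}(c^2+B_{[n]})\Sigma_{[n]}^{-1/2},\qquad Q=\Sigma_{[n]},\qquad S=c^{-2}\Sigma_{[n]} .
\]
Here $\det R=\det(c^2+\bar B_n(u))$, and $M'$ is the Hessian $M_n$ on the side of $\mu_n$. So for all sufficiently small $\eps_n$,
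\[
\int\tr(c^{-1}-M_n)_+\dd\mu_n\le\tr\Theta(\bar B_n(u))+1/n .
\]

For claim~2, we have $(I+K_{[n]})^{-1}\preceq((I+K)^{-1})_{[n]}\preceq c^2+B_{[n]}$. Apply \eqref{eq:up} with $\alpha=\mu_n$, $\beta=\eta_n^u$, and
\[
P=\Sigma_{[n]}^{-1},\qquad Q=\Sigma_{[n]}^{1/2}(c^2+B_{[n]})\Sigma_{[n]}^{1/2},\qquad S=\Sigma_{[n]} .
\]
Here $R=c^2+\bar B_n(u)$. So for all sufficiently small $\eps_n$,
\[
\int\tr(M_n-c)_+\dd\mu_n\le\tr\Theta(\bar B_n(u))+1/n .
\]
In both cases Lemma~\ref{lem:limit} completes the proof.
\end{proof}

\subsection{Discussion}
The eigenvalues of $\Sigma$ enter Lemma~\ref{lem:envelope} only through errors that vanish with $\eps$. This is why the bounds are uniform over reference covariances and survive the limit $n\to\infty$. The argument does not need $\Sigma$ to commute with the Hessians, or the Hessians at different points to share eigenvectors.

Three questions remain. Our trace bounds are averages over $\mu$, and we do not prove a pointwise version. For targets that are not log-concave, we bound $\sing(T)$ but do not show that it vanishes. Finally, when $r>0$, Theorem~\ref{thm:span} constrains $\D$ without determining it.

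\appendix
\section{Proofs for the optimal transport results}\label{app:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Taking $f=1$ in \eqref{eq:weak} and using Cauchy--Schwarz,
\[
\M_{ii}(\V)=\lambda_i^{-1}\Cov_\mu(T_i,u_i)\le(1+H_{ii})^{1/2}\le1+\tfrac12H_{ii}.
\]
Every symmetric matrix $E$ satisfies $\|E\|_1=\tr E+2\tr(-E)_+$. Applying this to $E=(DT-I)_{[k]}$ gives
\begin{align*}
\int\|(DT-I)_{[k]}\|_1\dd\mu+\sum_{i\le k}\M^s_{ii}(\V)
&=\sum_{i\le k}\big(\M_{ii}(\V)-1\big)+2\int\tr\big((I-DT)_{[k]}\big)_+\dd\mu\\
&\le\frac12\tr H_{[k]}+\log\det\Big(I+\int K_+\dd\eta\Big),
\end{align*}
by the first claim of Proposition~\ref{prop:threshold} with $c=1$. The norms $\|(DT-I)_{[k]}\|_1$ increase with $k$. Whenever they are bounded, $DT-I$ is trace class and its norm is their limit. Monotone convergence now gives \eqref{eq:main}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lc}]
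Write $K^\circ=(I+K)^{-1}-I$. For $t\ge0$,
\begin{equation}\label{eq:split}
\tr(\Lambda-2t)_+=\tr(K-2t)_++\tr(K^\circ-2t)_+ .
\end{equation}
Fix $t$ for which this is integrable; otherwise \eqref{eq:lc} is trivial. Apply the second claim of Proposition~\ref{prop:threshold} with $c=1+t$. Since $c^2\ge1+2t$ and $\sqrt{c^2+x}-c\le x/2$,
\begin{equation}\label{eq:lcup}
\int\tr(DT-1-t)_+\dd\mu+\sing(T)\le\frac12\int\tr(K^\circ-2t)_+\dd\eta .
\end{equation}
The right side tends to zero as $t\to\infty$ by dominated convergence, so $\sing(T)=0$. The integrand on the left is finite almost everywhere and $DT\succeq0$, so $DT$ is bounded almost everywhere.

If $t<1$, apply the first claim with $c=1/(1-t)$, for which again $c^2\ge1+2t$. As $\log(1+x)\le x$,
\[
\int\tr(1-t-DT)_+\dd\mu\le\frac12\int\tr(K-2t)_+\dd\eta .
\]
If $t\ge1$, the left side vanishes. Adding this to \eqref{eq:lcup} and using \eqref{eq:split} proves \eqref{eq:lc}.

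For \eqref{eq:schatten}, take $t=0$ when $p=1$, and $t=\frac12\operatorname{ess\,sup}\|\Lambda\|$ when $p=\infty$. For $1<p<\infty$, integrate \eqref{eq:lc} using the identity $x^p=p(p-1)\int_0^\infty t^{p-2}(x-t)_+\dd t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gauss}]
As in \cite[Appendix~A]{BHH}, operator monotonicity of the square root gives $(\Sigma(I+H)\Sigma)^{1/2}\preceq\|I+H\|^{1/2}\Sigma$. Hence
\[
A=\Sigma^{-1/2}\big(\Sigma(I+H)\Sigma\big)^{1/2}\Sigma^{-1/2}
\]
extends to a bounded positive operator. It pushes $\mu$ to $\eta$, and so it is the OT map.

Let $h_j$ be the eigenvalues of $H$, and fix $t>0$. The field $K=(I+H)^{-1}-I$ is constant and compact, so for $c>1$ both operators $B$ in Proposition~\ref{prop:threshold} have finite rank. The second claim with $c=1+t$ gives
\[
\tr(A-1-t)_+\le\sum_{h_j>0}\big(g(h_j)-t\big)_+ .
\]
For $t<1$, the first claim with $c=1/(1-t)$ gives
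\[
\tr(1-t-A)_+\le(1-t)\sum_{h_j<0}\big(g(h_j)+\log(1-t)\big)_+\le\sum_{h_j<0}\big(g(h_j)-t\big)_+ .
\]
For $t\ge1$ the left side is zero. Thus $\tr(|A-I|-t)_+\le\tr(g(H)-t)_+<\infty$ for all $t>0$, and in particular $A-I$ is compact. Inequality \eqref{eq:kyfan} follows from
\[
\sum_{j\le k}s_j(E)=\inf_{t>0}\big(kt+\tr(|E|-t)_+\big),
\]
and it implies the Schatten bounds by the Ky Fan dominance principle.

It remains to prove the lower bound in \eqref{eq:sup}. Fix $n$ and split $\V$ into orthogonal blocks. Use one line for each positive eigenvalue of $H$. For each negative eigenvalue, use the span of its eigenvector and $n-1$ vectors from $\ker H$. The remaining block lies in $\ker H$. If $\Sigma$ is block diagonal, then so is $A$. On a line with eigenvalue $h>0$, we have $A-I=g(h)$.

On a block with eigenvalue $-h<0$, choose an orthonormal basis in which the eigenvector is $v=n^{-1/2}(1,\dots,1)$. Take $\Sigma=\operatorname{diag}(\delta,\delta^2,\dots,\delta^n)$ there. The matrix $G=\Sigma^{-1/2}A\Sigma^{1/2}$ satisfies
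\[
GG^*=I-hvv^*,\qquad G_{ii}=A_{ii}\ge0,\qquad G_{ij}=\delta^{j-i}G_{ji}.
\]
So $G$ stays bounded as $\delta\to0$, and each of its limit points is lower triangular with nonnegative diagonal. Hence $G$ converges to the Cholesky factor of $I-hvv^*$. The leading principal minors of that matrix are $1-ih/n$, so the diagonal entries $\ell_i$ of the factor satisfy
\[
\ell_i^2=1-\frac{h/n}{1-(i-1)h/n}.
\]
Therefore, on this block,
\[
\liminf_{\delta\to0}\|A-I\|_1\ge\sum_{i=1}^n(1-\ell_i)\ge\frac12\sum_{i=1}^n\frac{h/n}{1-(i-1)h/n}.
\]
The last expression tends to $-\frac12\log(1-h)=g(-h)$ as $n\to\infty$. Summing over the blocks proves \eqref{eq:sup}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:span}]
The mean of $\eta$ is $L\,\EE W$. Subtracting it keeps $\eta$ in the class and changes neither $\D$ nor $\mathcal Z$, so we assume that $\eta$ is centered. Then
\begin{equation}\label{eq:fixed}
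\langle T(u),e\rangle=\langle u,e\rangle\quad\text{almost surely, for each }e\in\D^\perp .
\end{equation}

\emph{Step 1: $L^*\D^\perp\subset\mathcal Z$.} Let $e\in\D^\perp$, $a=L^*e$, and $W_0\sim\mu_\psi$ independent of $\zeta$. By \eqref{eq:class} and \eqref{eq:fixed}, the variables $\langle a,W\rangle+\langle\zeta,e\rangle$ and $\langle a,W_0\rangle+\langle\zeta,e\rangle$ have the same law. The characteristic function of $\langle\zeta,e\rangle$ never vanishes. Hence $\langle a,W\rangle$ and $\langle a,W_0\rangle$ have the same law, and $a\in\mathcal Z$.

\emph{Step 2: if $e\in\D^\perp$ and $L^*e=0$, then $h:=\Sigma e\in\D^\perp$.} Since $\psi\Sigma e=0$, the covariance of $\zeta$ also maps $e$ to $h$, and $\langle LW+\zeta,e\rangle=\langle\zeta,e\rangle$. Let $\mu^t$ and $\eta^t$ be the translates of $\mu$ and $\eta$ by $th$. The Cameron--Martin formula, applied to $\mu$ and to $\zeta$, shows that
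\[
\frac{\mathrm d\mu^t}{\mathrm d\mu}(u)=\frac{\mathrm d\eta^t}{\mathrm d\eta}(u)=\exp\Big(t\langle u,e\rangle-\frac{t^2}2\langle h,e\rangle\Big).
\]
By \eqref{eq:fixed}, $T\sharp\mu^t=\eta^t$. The plan $(I,T)\sharp\mu^t$ is concentrated on the same cyclically monotone set as $(I,T)\sharp\mu$, so it is optimal. The map $u\mapsto T(u-th)+th$ is also optimal from $\mu^t$ to $\eta^t$. By uniqueness, $T(u+th)=T(u)+th$ almost surely, for each $t$.

By Rockafellar's theorem \cite{Roc}, there is a proper convex function $\varphi$ with $T(u)\in\partial\varphi(u)$ almost surely. Since $\mu^t$ is equivalent to $\mu$, for almost every $u$ we have $T(u)+th\in\partial\varphi(u+th)$ for all rational $t$. This determines the convex function $t\mapsto\varphi(u+th)$:
\[
\varphi(u+th)=\varphi(u)+t\langle T(u),h\rangle+\tfrac12t^2\|h\|^2 .
\]
For two such points $u$ and $v$, the subgradient inequality $\varphi(v+th)\ge\varphi(u+th)+\langle T(u)+th,v-u\rangle$ becomes
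\[
t\big(\langle T(v)-v,h\rangle-\langle T(u)-u,h\rangle\big)\ge\varphi(u)-\varphi(v)+\langle T(u),v-u\rangle .
\]
This holds for all rational $t$, so the coefficient of $t$ vanishes. Hence $h\in\D^\perp$.

\emph{Step 3: the three claims.} By Step~1, the subspace $L^*\D^\perp$ has dimension at most $r$. If $b\in\R^d$ is orthogonal to it, then $Lb\in\D$. Since $L$ is injective with range $\Range(\Sigma\psi^*)$, claim~1 follows.

The subspace $\mathcal E:=\D^\perp\cap\ker L^*$ has codimension at most $r$ in $\D^\perp$, so $\D$ has codimension at most $r$ in $\mathcal E^\perp$. Step~2 says that $\Sigma\mathcal E\subset\D^\perp$, which is equivalent to $\Sigma\D\subset\mathcal E^\perp$. This proves claim~2.

If $r=0$, then $\D$ is $\Sigma$-invariant and contains $\Range(\Sigma\psi^*)$. The orthogonal projection $\Pi$ onto $\D^\perp$ then commutes with $\Sigma$, so $\Sigma\Pi\psi^*=\Pi\Sigma\psi^*=0$. As $\Sigma$ is injective, $\Pi\psi^*=0$. Thus $\D$ contains $\Range(\psi^*)$ and hence $\mathcal K$. Together with $\D\subset\mathcal K$, this proves claim~3.
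\end{proof}

\end{document}
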